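\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,stmaryrd,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\BB}{\mathcal B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bd}{\mathbf d}
\newcommand{\bl}{\mathbf l}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
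\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Multiplicities of Cohomological Automorphic Forms and the Codimension of Completed Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebraic representation of a split semisimple $p$-adic group occurs in an Iwasawa module of codimension $c$ with a multiplicity that saves $c/3$ powers of the weight over the trivial bound. The constant $1/3$ is independent of the group. For products of $SL_2$ we obtain the same saving in every cohomological degree. It follows that the Calegari--Emerton conjecture implies a saving for cusp forms on $GL_2$ which grows linearly with the number of complex places. The proof uses lattices of sections that are integral at points of the flag variety over a cubic extension of $\Q_p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field of degree $n=r_1+2r_2$ with $r_2>0$ complex places, and fix a torsion free congruence subgroup $\Gamma\subset SL_2(\OO_F)$. To a tuple $\bd=(d_1,\ldots,d_n)$ of non-negative integers, indexed by the embeddings $F\to\C$, we attach the representation $W_\bd=\bigotimes_i\Sym^{d_i}\C^2$ of $\Gamma$. Its dimension is
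\[
\Delta(\bd)=\prod_i(d_i+1).
\]
The space $S_\bd(\Gamma)$ of cohomological cusp forms of weight $\bd$ embeds in $H^{r_1+r_2}(\Gamma,W_\bd)$, and so has dimension $\ll\Delta(\bd)$. Marshall \cite{M1} was the first to improve this by a power of $\min d_i$. Hu \cite{Hu} raised the exponent to $1/2-\epsilon$, and Fu \cite{Fu} raised it to $1$, which is best possible when $F$ is imaginary quadratic.

None of these exponents grows with $F$. All three proofs rest on the theorem of Calegari and Emerton \cite{CE1} that the completed homology of $\Gamma$ is torsion over the Iwasawa algebra, and they extract nothing further if it is smaller than this. It is expected to be much smaller when $r_2$ is large. The aim of this paper is to show that every unit of codimension gives a further saving in the weight.

Let $p$ be an odd prime which splits completely in $F$, and for which $\Gamma$ is dense in $SL_2(\OO_F\otimes\Z_p)$. The second condition excludes only finitely many primes. Let $\widetilde H_j$ be the $p$-adically completed homology groups of $\Gamma$. We write $c(\Gamma,p)$ for the least codimension of the modules $\widetilde H_j/\widetilde H_j[p^\infty]$. The definitions are recalled in sections \ref{notation} and \ref{completed}.

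\begin{theorem}
\label{main}
Let $c=c(\Gamma,p)$. For every $\epsilon>0$, every $i$ and every $\bd$ we have
\[
\dim H^i(\Gamma,W_\bd)\ll_{\Gamma,p,\epsilon}(1+\min_j d_j)^{-c/3+\epsilon}\,\Delta(\bd).
\]
\end{theorem}

Calegari and Emerton conjecture that every $\widetilde H_j$ has codimension at least $r_2$; this is part of \cite[Conjecture 1.5]{CE2}. If it holds for one prime $p$ as above, then in parallel weight $\bd=(d,\ldots,d)$ we obtain
\begin{equation}
\label{conditional}
\dim S_\bd(\Gamma)\ll d^{\,n-r_2/3+\epsilon}.
\end{equation}
This is stronger than Fu's bound once $r_2\ge4$.

\medskip

{\bf Remark}: Theorem \ref{main} is unconditional, but (\ref{conditional}) is not. The theorem of \cite{CE1} gives only $c\ge1$, and we do not improve on this. We therefore neither improve Fu's exponent unconditionally nor determine the true order of growth of $\dim S_\bd(\Gamma)$.

\medskip

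The underlying result on Iwasawa modules holds in any rank. Let $\bG$ be a split connected semisimple group over $\Q_p$, with $p$ odd. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation of $\bG$ over $\Q_p$ of highest weight $\lambda$, and put
\[
m(\lambda)=1+\min_{\alpha>0}\langle\lambda,\alpha^\vee\rangle .
\]

\begin{theorem}
\label{local}
Let $G\subset\bG(\Q_p)$ be a compact open subgroup, and let $M$ be a finitely generated $\Z_p\llbracket G\rrbracket$-module of codimension at least $c$. For all dominant $\lambda$ we have
\[
\dim\Hom_{\Z_p\llbracket G\rrbracket}(M,V_\lambda)\ll_M m(\lambda)^{-c/3}\dim V_\lambda .
\]
\end{theorem}

This is a weight aspect analogue of the bounds for coinvariants that go back to Harris \cite{Ha}. In the level aspect one saves $c$ powers of the level, but the corresponding statement for the weight is false. Indeed, let $H=SL_2(\Z_p)^t$, let $G=H\times H$, and let $M=\Z_p\llbracket G/H\rrbracket$ with $H$ embedded diagonally. Then $c=3t$, and $M$ has a nonzero map to $V\otimes V^*$ for $V=(\Sym^d)^{\otimes t}$. The saving here is at most $d^{-2t}$, so $1/3$ cannot be replaced by any constant greater than $2/3$.

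Now let $\bG$ be a connected semisimple group over $\Q$ which splits over $\Q_p$. Let $\Gamma$ be a torsion free congruence subgroup whose closure $G$ in $\bG(\Q_p)$ is open. Let $K_\infty$ be a maximal compact subgroup of $\bG(\R)$, and define
\[
l_0=\rank\bG-\rank K_\infty,\qquad q_0=\tfrac12\big(\dim\bG(\R)/K_\infty-l_0\big).
\]

\begin{cor}
\label{global}
If $\widetilde H_q$ has codimension at least $c$, the natural map
\[
H^q(\Gamma,V_\lambda)\longrightarrow\Hom_{\Z_p\llbracket G\rrbracket}(\widetilde H_q,V_\lambda)
\]
has rank $\ll m(\lambda)^{-c/3}\dim V_\lambda$. Moreover, let $\m\ni p$ be a maximal ideal of the Hecke algebra away from $p$ and the level. If $\widetilde H_{j,\m}=0$ for $j<q_0$ and $\widetilde H_{q_0,\m}$ has codimension at least $l_0$, then
\[
\dim H^{q_0}(\Gamma,V_\lambda)_\m\ll m(\lambda)^{-l_0/3}\dim V_\lambda .
\]
\end{cor}

The two hypotheses on $\m$ are expected to hold when $\m$ is non-Eisenstein \cite{E2}. For $SL_k$ over $\Q$ we have $l_0=\lfloor(k-1)/2\rfloor$, so the saving grows linearly with $k$. This is why it matters that the constant in theorem \ref{local} does not decay with the rank. The first hypothesis is needed because, outside type $A_1$, we bound $\Hom$ but not the higher $\Ext$ groups.

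\medskip

The closest earlier results concern $c=1$. Besides \cite{M1,Hu,Fu}, these include Marshall's power saving for $GL_3/\Q$ \cite{M2}, and the work of Guerrero S\'anchez and Souza \cite{GS} relating the weight aspect to $\ell^2$-Betti numbers. Fu's argument uses the affinoid enveloping algebras of Ardakov and Wadsley \cite{AW}. We instead follow the strategy of \cite{M1}, which is to choose a lattice of integer valued polynomials, reduce it modulo $p$, and compare the result with permutation modules. The filtration in proposition \ref{filtration} is modelled on the one constructed there. What is new is the set on which the polynomials are required to be integral.

\section{Notation and outline of proof}
\label{notation}

\subsection{Outline}

The lattice in \cite{M1} consists of polynomials that are integral on a disc in $\mathbb P^1(\Q_p)$. The stabiliser of a rational point of the flag variety is a Borel subgroup, so one is led to coinvariants under subgroups that do not shrink to the identity. Bounding these is the main difficulty in \cite{M1}.

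We use points over a cubic extension of $\Q_p$. An element of $G$ that fixes such a point also fixes its two Galois conjugates, and three Borel subalgebras in general position intersect trivially. Hence $G$ acts locally freely near a generic cubic point. A polynomial of degree $d$ which is integral on a cubic disc is constant modulo $p$ on discs of radius about $d^{-1/3}$. Our lattice therefore reduces to a submodule of a permutation module whose stabilisers all lie in the \emph{principal} congruence subgroup of level about $d^{1/3}$. Coinvariants under such subgroups are governed directly by the codimension.

\subsection{Notation}

The prime $p$ is always odd. We let $E$ be the unramified cubic extension of $\Q_p$, with ring of integers $\OO$, residue field $\F$ of order $Q=p^3$, and Frobenius $\sigma$. For an element $X$ of a free $\Z_p$-module, $v(X)$ is the exponent of the largest power of $p$ dividing $X$. If $\Sigma$ is a finite $G$-set, $\F[\Sigma]$ denotes the module of $\F$-valued functions on it.

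Let $G$ be a compact $p$-adic analytic group of dimension $D$, and put $\Lambda=\Z_p\llbracket G\rrbracket$ and $\Omega=\F_p\llbracket G\rrbracket$. The codimension of a finitely generated $\Lambda$-module $M$ is the least $i$ with $\Ext^i_\Lambda(M,\Lambda)\ne0$, and likewise over $\Omega$. We use the following standard facts, for which see \cite{AB,DSMS,V}.

\begin{enumerate}
\item Codimension is unchanged by restriction to an open subgroup, and does not decrease on passing to a quotient module.

\item If $M$ has no $p$-torsion and has codimension at least $c$ over $\Lambda$, then $M/p$ has codimension at least $c$ over $\Omega$.

\item Let $G$ be uniform, and filter $\Omega$ and its modules by powers of the augmentation ideal. Then $\gr\Omega$ is a polynomial ring $A=\F_p[x_1,\ldots,x_D]$, and
\[
\gr\F_p[G/G^{p^j}]=A/(x_1^{p^j},\ldots,x_D^{p^j}).
\]
If an $\Omega$-module $N$ has codimension $c$, then $\gr N$ has Krull dimension $D-c$.
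\end{enumerate}

\medskip

{\bf Structure of paper}: Section \ref{coinvariants} bounds the homology of an $\Omega$-module in terms of its codimension. The lattices are constructed in section \ref{lattices}. Section \ref{completed} recalls completed homology, and the theorems are deduced in section \ref{reduction}.

\section{Coinvariants of $\Omega$-modules}
\label{coinvariants}

In this section $G$ is uniform of dimension $D$, and $N$ is a finitely generated $\Omega$-module of codimension at least $c$, where $0\le c\le D$.

\begin{prop}
\label{koszul}
Let $H$ be an open normal subgroup of $G$ with $\gr\F_p[G/H]=A/(x_1^{a_1},\ldots,x_D^{a_D})$. Then
\[
\sum_i\dim H_i(H,N)\ll_N\sum_{|I|=c}\ \prod_{k\notin I}a_k,
\]
where $I$ runs over subsets of $\{1,\ldots,D\}$.
\end{prop}

\begin{proof}
We have $H_i(H,N)=\Tor_i^\Omega(\F_p[G/H],N)$. Lift a graded free resolution of $\gr N$ to a filtered free resolution of $N$, and tensor it with $\F_p[G/H]$. The result is a filtered complex of finite dimensional spaces, and passing to the associated graded complex cannot decrease the dimension of its homology. Hence
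\[
\dim H_i(H,N)\le\dim\Tor_i^A\big(A/(x_1^{a_1},\ldots,x_D^{a_D}),\gr N\big).
\]
The right hand side is Koszul homology for the sequence $x_1^{a_1},\ldots,x_D^{a_D}$. For a finitely generated graded $A$-module $P$, let $h(P)$ be the total dimension of this Koszul homology. We must bound $h(\gr N)$.

Write $\gr N=A^s/R$ and fix a monomial order on $A^s$. The module $P=A^s/\mathrm{in}(R)$ has the same Hilbert function as $\gr N$, so its Krull dimension is at most $D-c$. It is the associated graded module of $\gr N$ for a filtration defined by suitable weights on the variables and basis vectors. Each $x_k^{a_k}$ is homogeneous for these weights, so the Koszul complex of $P$ is the associated graded of that of $\gr N$. Therefore $h(\gr N)\le h(P)$.

As $P$ is $\Z^D$-graded, it has a finite filtration with quotients $A/(x_k:k\in I)$, and the dimension bound forces $|I|\ge c$. This filtration depends only on $N$. The function $h$ is subadditive in short exact sequences, and the K\"unneth formula gives
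\[
h\big(A/(x_k:k\in I)\big)=2^{|I|}\prod_{k\notin I}a_k .
\]
Replacing $I$ by a subset of size $c$ does not decrease the product, and the proposition follows.
\end{proof}

\begin{cor}
\label{small}
For every $j\ge0$ and every open subgroup $S\subset G^{p^j}$ we have
\[
\dim N_S\ll_N p^{-cj}\,|G:S| .
\]
\end{cor}

\begin{proof}
Let $H=G^{p^j}$, which has index $p^{Dj}$. The proposition gives $\dim N_H\ll p^{(D-c)j}$. By Nakayama's lemma $N$ is generated by $\dim N_H$ elements over $\F_p\llbracket H\rrbracket$, so $\dim N_S\le|H:S|\dim N_H$.
\end{proof}

\section{The structure of the cubic lattices}
\label{lattices}

We begin with a classical basis for the polynomials in $E[t]$ that map $\OO$ to $\OO$ (see \cite{CC}), including the proof for completeness. Put $\phi_0=t$ and $\phi_{i+1}=(\phi_i^Q-\phi_i)/p$. If $m=\sum m_iQ^i$ with $0\le m_i<Q$, define
\[
\Phi_m=\prod_i\phi_i^{m_i}.
\]
This polynomial has degree $m$ and maps $\OO$ to $\OO$. A bar will denote the reduction of an $\OO$-valued function modulo $p$.

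\begin{lemma}
\label{digits}
The functions $\overline\Phi_m$ with $m<Q^j$ form a basis of the space of functions $\OO/p^j\to\F$. The $\Phi_m$ with $m\le d$ form an $\OO$-basis of the polynomials of degree at most $d$ that map $\OO$ to $\OO$. In particular, if such a polynomial has degree less than $Q^j$, its reduction is constant on cosets of $p^j\OO$.
\end{lemma}

\begin{proof}
If $v(t-t')=a\ge1$ then $v(t^Q-t'^Q)>a$, so $v(\phi_1(t)-\phi_1(t'))=a-1$. Iterating, we find that whenever $v(t-t')=a\ge0$, the values $\overline\phi_i(t)$ and $\overline\phi_i(t')$ agree for $i<a$ and differ for $i=a$. Thus $(\overline\phi_0,\ldots,\overline\phi_{j-1})$ is a well defined injection $\OO/p^j\to\F^j$, and so a bijection. The first claim follows, because the monomials of degree less than $Q$ in each variable are a basis for the functions on $\F^j$.

The $\Phi_m$ with $m\le d$ are an $E$-basis of the polynomials of degree at most $d$. Their reductions are linearly independent, so a linear combination of them is $\OO$-valued only if all its coefficients lie in $\OO$. This gives the remaining claims.
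\end{proof}

\subsection{General groups}

Let $\bG$ be split and semisimple over $\Q_p$, and fix a Chevalley model over $\Z_p$ with Lie algebra $\g$. Let $\bB$ be the standard Borel subgroup, $\bb$ its Lie algebra, $\mathfrak t$ the Cartan subalgebra, and $u_\alpha$ the root homomorphisms. For $j\ge1$ define
\[
\KK_j=\ker\big(\bG(\OO)\to\bG(\OO/p^j)\big),\qquad G_j=\KK_j\cap\bG(\Z_p).
\]
The group $G_a$ is uniform, and $G_a^{p^j}=G_{a+j}$. The logarithm is a bijection $\KK_1\to p\g(\OO)$ which preserves congruence modulo each power of $p$.

\begin{lemma}
\label{generic}
There is a $g\in\bG(\OO)$ such that, for all sufficiently large $a$, the following holds. If $x\in g\KK_a$, $j\ge0$, and $\gamma\in G_a$ satisfies
\[
x^{-1}\gamma x\in(\bB(\OO)\cap\KK_a)\,\KK_{a+j},
\]
then $\gamma\in G_{j+1}$.
\end{lemma}

\begin{proof}
The triples of Borel subalgebras with zero intersection form a Zariski open subset of $(\bG/\bB)^3$. To see that it is nonempty, let $f=\sum f_\alpha$ be a sum of root vectors for the negatives of the simple roots. Take $\bb$, its opposite, and $\Ad(\exp f)\bb$. An element $Y$ of the intersection lies in $\mathfrak t$ and satisfies $\Ad(\exp(-f))Y\in\bb$. The component of height $-1$ of $\Ad(\exp(-f))Y$ is $-\sum\alpha(Y)f_\alpha$. Hence every simple root vanishes on $Y$, and $Y=0$.

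The set $\{(t,\sigma t,\sigma^2t):t\in\OO\}$ is the $\Z_p$-span of a basis of $E^3$, so it is Zariski dense in affine $3$-space. Applying this to each coordinate of the big cell, we find $g\in\bG(\OO)$ such that the three Galois conjugates of $\Ad(g)\bb(E)$ have zero intersection. An element of $\g(\Q_p)$ that lies in one of these conjugates lies in all three. The $\Z_p$-linear map
\[
\psi_g:\g(\Z_p)\longrightarrow\g(\OO)/\bb(\OO),\qquad X\mapsto\Ad(g^{-1})X,
\]
is therefore injective. For all large $a$ we then have $v(\psi_gX)\le v(X)+a-1$ for every $X\ne0$. If $x\in g\KK_a$ then $\psi_x\equiv\psi_g$ modulo $p^a$, so $\psi_x$ satisfies the same inequality.

Now let $\gamma\neq1$ be as in the statement, and put $X=\log\gamma$. The element $x^{-1}\gamma x$ is congruent modulo $p^{a+j}$ to an element of $\bB(\OO)\cap\KK_a$, whose logarithm lies in $\bb(\OO)$. Thus $v(\psi_xX)\ge a+j$, which gives $v(X)\ge j+1$.
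\end{proof}

\begin{prop}
\label{embedding}
Let $a$ be as in lemma \ref{generic}. For each dominant $\lambda$ there exist a $G_a$-stable $\OO$-lattice $T_\lambda\subset V_\lambda\otimes E$, a finite $G_a$-set $\Sigma$, and an integer $j\ge0$ with $p^{3j}\ge m(\lambda)$, such that:
\begin{enumerate}
\item $T_\lambda/p$ embeds in $\F[\Sigma]$ as a representation of $G_a$;
\item $|\Sigma|\ll\dim V_\lambda$, with a constant depending only on $\bG$ and $p$;
\item the stabiliser of every point of $\Sigma$ is open and contained in $G_{j+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\XX=g\KK_a$. Since $\KK_a$ is normal in $\bG(\OO)$, this set is stable under left multiplication by $G_a$. Let $w$ be a highest weight vector of $V_\lambda^*$, and let $\lambda^*$ be its weight. For $y\in V_\lambda\otimes E$ define
\[
f_y:\XX\to E,\qquad f_y(x)=\langle y,xw\rangle .
\]
The map $y\mapsto f_y$ is $G_a$-equivariant. It is injective because $\XX$ is Zariski dense and $V_\lambda^*$ is absolutely irreducible. Let $T_\lambda$ be the set of $y$ for which $f_y$ is $\OO$-valued. This is a stable lattice, and $y\mapsto\overline f_y$ embeds $T_\lambda/p$ in the space of $\F$-valued functions on $\XX$.

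Let $y\in T_\lambda$. The group $\bB(\OO)\cap\KK_a$ multiplies $w$ by scalars congruent to $1$ modulo $p$, so $\overline f_y$ is right invariant under it. For each positive root $\alpha$, let $j_\alpha\ge0$ be the least integer with $Q^{j_\alpha}>\langle\lambda^*,\alpha^\vee\rangle$. As $w$ is a highest weight vector for the $SL_2$ attached to $\alpha$, the function
\[
t\mapsto f_y\big(x\,u_{-\alpha}(p^at)\big)
\]
is a polynomial of degree at most $\langle\lambda^*,\alpha^\vee\rangle$ for each $x\in\XX$. It maps $\OO$ to $\OO$. By lemma \ref{digits}, $\overline f_y$ is right invariant under $u_{-\alpha}(p^{a+j_\alpha}\OO)$.

Let $H\subset\KK_a$ be generated by $\bB(\OO)\cap\KK_a$ and these root subgroups, and put $\Sigma=\XX/H$. We have shown that (1) holds. The Iwahori decomposition
\[
\KK_a=\prod_{\alpha>0}u_{-\alpha}(p^a\OO)\cdot(\bB(\OO)\cap\KK_a)
\]
identifies Haar measure with the product measure. It follows that $H$ is open, and that
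\[
|\Sigma|=|\KK_a:H|\le\prod_{\alpha>0}Q^{j_\alpha}\ll\prod_{\alpha>0}\big(1+\langle\lambda^*,\alpha^\vee\rangle\big)\ll\dim V_\lambda
\]
by Weyl's dimension formula. This proves (2).

Finally, let $j=\min j_\alpha$, so that $Q^j\ge m(\lambda^*)=m(\lambda)$. The group $H$ is contained in $(\bB(\OO)\cap\KK_a)\KK_{a+j}$. If $\gamma\in G_a$ fixes $xH$ then $x^{-1}\gamma x\in H$, and (3) follows from lemma \ref{generic}.
\end{proof}

\subsection{The group $SL_2$}

An embedding is enough to bound $\Hom$, but for the higher $\Ext$ groups we need a filtration by permutation modules. For $\bG=SL_2$ we can construct one.

\begin{prop}
\label{filtration}
Write $d+1=\sum_le_lQ^l$ with $0\le e_l<Q$. There is a $G_1$-stable $\OO$-lattice $T_d\subset\Sym^dE^2$ such that $T_d/p$ has a filtration whose quotients are $e_l$ copies of $\F[G_1/G_{l+1}]$ for each $l\ge0$.
\end{prop}

\begin{proof}
Choose $z_0\in\OO$ whose reduction is not in $\F_p$, and let $\BB=z_0+p\OO$. The group $G_1$ acts isometrically on $\BB$ by fractional linear transformations.

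Let $\gamma=1+p^iX\in G_i\setminus G_{i+1}$, with $X=(x_{rs})$. Then $X$ is nonzero and trace free modulo $p$. For $z\in\BB$ we have
\[
\gamma z-z\equiv p^i\big(x_{12}+2x_{11}z-x_{21}z^2\big)\pmod{p^{i+1}}.
\]
The reductions of $1,z,z^2$ are linearly independent over $\F_p$ and $p$ is odd, so $v(\gamma z-z)=i$. Hence $G_1/G_{l+1}$ acts freely on $\BB/p^{l+1}\OO$. Both sets have $Q^l$ elements, so the action is simply transitive.

Realise $\Sym^dE^2$ on the polynomials in $z$ of degree at most $d$, and let $T_d$ consist of those that are $\OO$-valued on $\BB$. The factor of automorphy of an element of $G_1$ is congruent to $1$ modulo $p$ on $\BB$. Thus $T_d$ is stable, and $G_1$ acts by substitution on $T_d/p$, regarded as a space of functions on $\BB$.

Use the coordinate $t=(z-z_0)/p$, and let $P(m)$ be the span of $\overline\Phi_0,\ldots,\overline\Phi_{m-1}$. Lemma \ref{digits} gives $T_d/p=P(d+1)$. This holds for every $d$, so every $P(m)$ is stable under $G_1$. Moreover, $C_l=P(Q^l)$ is the algebra of all functions on $\BB/p^{l+1}\OO$.

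We have $\Phi_{m+bQ^l}=\Phi_m\Phi_{bQ^l}$ for $m<Q^l$. Therefore $P(bQ^l)$ is a free $C_l$-module with basis $\overline\Phi_{b'Q^l}$ for $0\le b'<b$. It follows that
\[
P\big((b+1)Q^l\big)\big/P(bQ^l)
\]
is free of rank one over $C_l$, with a compatible action of $G_1$. The idempotents of $C_l$ split it into lines, which $G_1$ permutes transitively with stabiliser $G_{l+1}$. A pro-$p$ group acts trivially on a line over $\F$, so this quotient is isomorphic to $\F[G_1/G_{l+1}]$.

Now write $d+1$ as a sum of powers of $Q$ in non-increasing order, with $Q^l$ occurring $e_l$ times. Each partial sum is divisible by the next term. The spaces $P(m)$, as $m$ runs over the partial sums, give the required filtration.
\end{proof}

\section{Completed homology}
\label{completed}

We recall what we need from \cite{CE1,CE2,E1}. Let $\Gamma$ be a torsion free arithmetic group which is dense in a compact $p$-adic analytic group $G$, and let $\Lambda=\Z_p\llbracket G\rrbracket$. The completed homology of $\Gamma$ is
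\[
\widetilde H_j=\varprojlim_UH_j(\Gamma\cap U,\Z_p),
\]
where $U$ runs over the open normal subgroups of $G$. It is unchanged if we replace $G$ by an open subgroup $G'$ and $\Gamma$ by $\Gamma\cap G'$.

The Borel--Serre compactification provides a finite resolution $C_\bullet$ of $\Z$ by finitely generated free $\Z[\Gamma]$-modules. The homology of $\Lambda\otimes_{\Z[\Gamma]}C_\bullet$ is $\widetilde H_\bullet$, which is therefore finitely generated over $\Lambda$. If $V$ is a continuous representation of $G$ on a finite dimensional $p$-adic vector space, the complex $\Hom_\Lambda(\Lambda\otimes_{\Z[\Gamma]}C_\bullet,V)$ computes $H^\bullet(\Gamma,V)$. This gives a spectral sequence
\begin{equation}
\label{spectral}
E_2^{i,j}=\Ext^i_\Lambda(\widetilde H_j,V)\Longrightarrow H^{i+j}(\Gamma,V).
\end{equation}
Its edge map is the map in corollary \ref{global}. For congruence $\Gamma$ the sequence is equivariant for the Hecke operators away from $p$ and the level. The modules $\widetilde H_j$ are the direct sums of their localisations at finitely many maximal ideals $\m$ of the Hecke algebra, and (\ref{spectral}) decomposes accordingly.

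\section{Reduction modulo $p$}
\label{reduction}

Let $M$ be a finitely generated $\Lambda$-module, and put $M'=M/M[p^\infty]$ and $N=M'/p$. Let $V$ be a finite dimensional continuous representation of $G$ over $E$ with a stable lattice $T$. We claim that
\begin{equation}
\label{modp}
\dim_E\Ext^i_\Lambda(M,V)\le\dim_\F\Ext^i_\Omega(N,T/p).
\end{equation}
The module $M[p^\infty]$ is killed by a power of $p$, so we may replace $M$ by $M'$ on the left. Let $P_\bullet$ be a resolution of $M'$ by finitely generated free modules. Then $P_\bullet/p$ resolves $N$. The two sides of (\ref{modp}) are therefore the dimensions of the cohomology of the generic and special fibres of $\Hom_\Lambda(P_\bullet,T)$. This is a complex of finite free $\OO$-modules, and the inequality follows.

For an open subgroup $S\subset G$, Shapiro's lemma and duality give
\begin{equation}
\label{shapiro}
\dim_\F\Ext^i_\Omega\big(N,\F[G/S]\big)=\dim_{\F_p}H_i(S,N).
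\end{equation}
Finally, if $M$ or $M'$ has codimension at least $c$, then so does $N$, by facts (1) and (2) of section \ref{notation}. We may assume that $c\le\dim G$, as otherwise $N=0$.

\begin{proof}[Proof of theorem \ref{local}]
Choose $a$ as in lemma \ref{generic}, large enough that $G_a\subset G$. Restricting to $G_a$ preserves the codimension and can only enlarge the space of homomorphisms, so we may assume that $G=G_a$.

Let $T_\lambda$, $\Sigma$ and $j$ be given by proposition \ref{embedding}, and write $\Sigma=\coprod_kG/S_k$. Every $S_k$ lies in $G^{p^{j'}}$, where $j'=\max(0,j+1-a)$. Using (\ref{modp}), the left exactness of $\Hom$, (\ref{shapiro}) and corollary \ref{small}, we obtain
\begin{align*}
\dim\Hom_\Lambda(M,V_\lambda)&\le\dim_\F\Hom_\Omega\big(N,\F[\Sigma]\big)=\sum_k\dim N_{S_k}\\
&\ll p^{-cj'}\sum_k|G:S_k|\ll p^{-cj}\,|\Sigma|\ll m(\lambda)^{-c/3}\dim V_\lambda.\qedhere
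\end{align*}
\end{proof}

\begin{proof}[Proof of corollary \ref{global}]
The first statement is theorem \ref{local} applied to $\widetilde H_q$. Under the hypotheses of the second, the $\m$-part of (\ref{spectral}) vanishes for $j<q_0$, so
\[
H^{q_0}(\Gamma,V_\lambda)_\m\simeq\Hom_\Lambda(\widetilde H_{q_0,\m},V_\lambda).
\]
We now apply theorem \ref{local} to $\widetilde H_{q_0,\m}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
We have $SL_2(\OO_F\otimes\Z_p)=SL_2(\Z_p)^n$. Let $G_j\subset SL_2(\Z_p)$ be the principal congruence subgroups. For a tuple $\bl=(l_1,\ldots,l_n)$ of non-negative integers put
\[
\GG=\prod_{k=1}^nG_1,\qquad\GG_\bl=\prod_{k=1}^nG_{l_k+1}.
\]
Restriction to a subgroup of finite index is injective on cohomology in characteristic zero. We may therefore replace $\Gamma$ by $\Gamma\cap\GG$, which is dense in $\GG$.

An isomorphism $\overline\Q_p\simeq\C$ matches the embeddings $F\to\C$ with the primes above $p$. It identifies $W_\bd$ with the extension of scalars of the representation $V_\bd=\bigotimes_k\Sym^{d_k}E^2$ of $\GG$. By (\ref{spectral}), it suffices to bound $\Ext^i_\Lambda(M,V_\bd)$ when $M$ is one of the modules $\widetilde H_j$. The associated module $N$ has codimension at least $c$.

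We take the lattice $T=\bigotimes_kT_{d_k}$. By proposition \ref{filtration}, $T/p$ has a filtration with quotients $\F[\GG/\GG_\bl]$, where $p^{3l_k}\le d_k+1$ for all $k$. Each $\bl$ occurs fewer than $Q^n$ times. Equations (\ref{modp}) and (\ref{shapiro}) give
\[
\dim\Ext^i_\Lambda(M,V_\bd)\le Q^n\sum_\bl\dim H_i(\GG_\bl,N).
\]
Proposition \ref{koszul} applies to $\GG_\bl$, with each $p^{l_k}$ occurring three times among the exponents. Hence
\[
\dim\Ext^i_\Lambda(M,V_\bd)\ll\sum_{\substack{c_1+\cdots+c_n=c\\0\le c_k\le3}}\ \prod_{k=1}^n\ \sum_{l\ge0:\ p^{3l}\le d_k+1}p^{(3-c_k)l}.
\]
The innermost sum is $\ll(d_k+1)^{1-c_k/3}$ if $c_k<3$, and $\ll\log(d_k+2)$ if $c_k=3$. Let $\mu=1+\min d_k$, and assume, as we may, that $\epsilon<1$. In both cases the sum is
\[
\ll_\epsilon(d_k+1)\,\mu^{-c_k/3+\epsilon/n}.
\]
Taking the product over $k$ gives the bound $\mu^{-c/3+\epsilon}\Delta(\bd)$, as required.
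\end{proof}

\end{document}
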